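\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\RR{\mathbb R}
\def\DR{\mathcal D}
\def\der{\mathfrak d}
\def\Id{\mathrm I}

\title{\bf Global exponential synchronization of any number of nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exponential synchronization of identical input-affine systems by distributed static state feedback. We show that a Control Matrix Function inequality, together with a sign condition on minimizing geodesics, gives global synchronization of any number of agents on any graph with a directed spanning tree. No Killing property, integrability condition or growth bound is required. This answers a question of Andrieu, Jayawardhana and Tarbouriech on metrics with totally geodesic level sets. Under the Killing and integrability conditions, we prove the conjecture of Cellier-Devaux, Astolfi and Andrieu that a constant gain suffices on directed graphs. The local problem is shown to be equivalent to a Riccati inequality for one agent. The global problem has no such characterization: for each $N\ge2$ we exhibit a system of which $N$ copies can be globally synchronized while $N+1$ cannot.
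\end{abstract}

\section{Introduction}

In a synchronization problem, several copies of a control system have to converge to a common free motion, although each one measures only its neighbors. Formations of vehicles and networks of oscillators are typical instances.

For linear agents, the problem reduces to the stabilizability of one agent, whatever the size and the shape of the connected network \cite{LDCH,SS}. Constant metrics and high gains extend this to some nonlinear classes, see for instance \cite{IMC}.

For general input-affine agents, an approach through Riemannian metrics was developed in \cite{AJP} and \cite{AJT}. It is proved in \cite{AJT} that local exponential synchronization requires a metric satisfying a Control Matrix Function (\textsf{CMF}) inequality. A converse is obtained there when a control direction is the gradient of a function $U$ (the \emph{integrability} condition). Global synchronization is obtained in \cite{AJT} when the metric and the control vector field are constant, and in \cite{AJP} for two agents when the level sets of $U$ are totally geodesic. The case of more than two agents is stated as an open question in \cite[Sec.~IV-B]{AJT}.

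The later global results for nonconstant metrics that we know of assume both integrability and that the control vector fields are Killing fields, which is stronger than total geodesy. They cover undirected networks with a leader \cite{GZ} and connected undirected graphs \cite{CAA}. In \cite{CAA} it is conjectured that the same feedback works on weighted directed graphs. Control contraction metrics \cite{MS,MC} need neither assumption. However, the associated tracking controller uses the input of the tracked system, which a neighbor does not measure, and it may be discontinuous.

Our main result is Theorem~\ref{th:global}. It gives global synchronization by a smooth distributed law, for every $N$ and every graph with a directed spanning tree, from \textsf{CMF} and a sign condition on minimizing geodesics. It settles the question of \cite{AJT} (Corollary~\ref{cor:tg}) and applies to nonintegrable metrics (Corollary~\ref{cor:ni}). Theorem~\ref{th:const} proves the conjecture of \cite{CAA}. Theorem~\ref{th:local} removes integrability from the local result of \cite{AJT} and turns it into an equivalence.

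One would like this equivalence to hold globally as well. We show that it does not. The hypotheses of the local theorem of \cite{AJT} do not imply global synchronization (Proposition~\ref{pr:cmf}), and global solvability can depend on the number of agents (Theorem~\ref{th:N}).

Several tools are borrowed. The Riemannian energy serves as a control Lyapunov function in \cite{MS}. Total geodesy goes back to the observer design of \cite{SP}. Gluing local feedbacks is the argument of \cite{Artstein}, used with disturbances in \cite{FK}, and Lyapunov functions defined as a maximum are classical in small-gain theory \cite{JMW}. The main new observation is that the edge of a spanning tree which is currently the longest can bound the unknown input of its parent by local information.

Section~\ref{sec:pb} states the problem. Section~\ref{sec:local} treats the local case and Section~\ref{sec:global} the global one. The counterexamples are in Section~\ref{sec:obs}.

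\smallskip
\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm, $\otimes$ for the Kronecker product and $D^+$ for the upper right Dini derivative. For a $C^1$ vector field $h$ and a $C^1$ matrix function $P$, we let $\der_hP=\sum_k h_k\,\partial P/\partial z_k$ and
\[
L_hP=\der_hP+P\frac{\partial h}{\partial z}+\frac{\partial h}{\partial z}^{\!\top}P .
\]
A \emph{metric} is a $C^1$ function $P$ on $\RR^n$ with symmetric $n\times n$ values such that, for some positive constants,
\begin{equation}\label{eq:bounds}
\underline p\,\Id\le P(z)\le\overline p\,\Id\qquad\forall z\in\RR^n .
\end{equation}

\section{Problem definition}\label{sec:pb}

\subsection{System description and communication topology}

The network consists of $N\ge2$ agents
\begin{equation}\label{eq:sys}
\dot x_i=f(x_i)+g(x_i)u_i,\qquad x_i\in\RR^n,\ u_i\in\RR^p,
\end{equation}
where $f$ and $g$ are $C^1$. The columns of $g$ are $g_1,\dots,g_p$. For $x=(x_1,\dots,x_N)$ with mean $\bar x$, the distance to the set $\DR=\{x_1=\dots=x_N\}$ is given by $|x|_\DR^2=\sum_i|x_i-\bar x|^2$.

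A graph is given by weights $a_{ij}\ge0$ with $a_{ii}=0$, where $a_{ij}>0$ means that agent $i$ measures $x_j$. Its Laplacian $L$ has entries $L_{ii}=\sum_ka_{ik}$ and $L_{ij}=-a_{ij}$ for $i\ne j$. The graph is \emph{rooted} if there is a node, numbered $1$, such that each node $i$ starts a chain $i=i_0,\dots,i_m=1$ with $a_{i_li_{l+1}}>0$ for all $l$. In other words, it has a directed spanning tree. Every connected undirected graph is rooted.

The least such $m$ is the \emph{depth} $m(i)$. For each $i\ne1$ we fix a \emph{parent} $\pi(i)$, that is, a node of depth $m(i)-1$ measured by $i$. For a rooted graph, $0$ is a simple eigenvalue of $L$ and the others have positive real parts \cite{RB}.

\subsection{Synchronization problem formulation}

\begin{definition}\label{def:sync}
A $C^1$ law $u_i=\phi_i(x)$ solves the \emph{local} (uniform exponential synchronization) problem if:
\begin{enumerate}
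\item $\phi_i$ depends only on $x_i$ and on the $x_j$ with $a_{ij}>0$;
\item $\phi_i=0$ on $\DR$;
\item there are $r,k,\lambda>0$ such that each closed-loop solution with $|x(0)|_\DR<r$ satisfies, as long as it exists,
\begin{equation}\label{eq:exp}
|x(t)|_\DR\le k e^{-\lambda t}|x(0)|_\DR;
\end{equation}
\item if $f$ is forward complete, these solutions exist for all $t\ge0$.
\end{enumerate}
It solves the \emph{global} problem if one can take $r=\infty$.
\end{definition}

Items 1)--3) are those of \cite{AJT}. Item 4) is added so that (\ref{eq:exp}) cannot be met by forcing a finite escape time.

\section{Necessary and sufficient condition for local synchronization}\label{sec:local}

\subsection{Infinitesimal conditions}

We use two properties of a metric $P$. Both concern a single agent.
\begin{itemize}
\item[] \textsf{CMF} \textbf{(Control Matrix Function).} There is $\mu>0$ such that, whenever $g(z)^\top P(z)v=0$,
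\begin{equation}\label{eq:cmf}
v^\top L_fP(z)v\le-2\mu\,v^\top P(z)v .
\end{equation}
\item[] \textsf{RI} \textbf{(Riccati inequality).} There are $\rho,\mu>0$ such that, on $\RR^n$,
\begin{equation}\label{eq:ri}
L_fP-\rho\,Pgg^\top P\le-2\mu P .
\end{equation}
\end{itemize}
By (\ref{eq:bounds}), inequality (\ref{eq:cmf}) is that of \cite{AJT} up to the value of the constants. Clearly \textsf{RI} implies \textsf{CMF}. On compact sets the converse follows from this form of Finsler's lemma, which we use repeatedly.

\begin{lemma}\label{le:finsler}
Let $A$ and $B$ be continuous real functions on a compact space, with $B\ge0$ and with $A<0$ wherever $B=0$. Then $A-\ell B<0$ everywhere for all large $\ell$.
\end{lemma}

Indeed, the open sets $\{A-\ell B<0\}$ increase with $\ell$ and cover the space.

\subsection{Equivalence with local synchronization}

Call a law \emph{regular} if it is $C^2$ with bounded first and second derivatives. This is the class considered in \cite[Thm.~1]{AJT}.

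\begin{theorem}[Local equivalence]\label{th:local}
Assume that $f$ and $g$ are $C^2$ with bounded first and second derivatives, and that $g$ is bounded. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $N\ge2$ and some graph, a regular law solves the local problem.
\item[(ii)] Some metric with bounded derivative satisfies \textsf{RI}.
\item[(iii)] For every $N\ge2$ and every rooted graph, a regular law solves the local problem.
\end{enumerate}
\end{theorem}

The first implication below refines the Schur complement argument of \cite{AJT}. A finite horizon provides the bound on the derivative of $P$ that the converse needs.

\begin{proof}
Let $z=x_1$ and $e=(x_i-x_1)_{i\ge2}$, so that $|x|_\DR\le|e|\le\sqrt{2N}\,|x|_\DR$. The implication (iii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(ii). Since $\phi=0$ on $\DR$, the linearization of the $e$-dynamics at $e=0$ has the matrix
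\[
A(z)=\Id\otimes\frac{\partial f}{\partial z}(z)+(\Id\otimes g(z))H(z),
\]
where $H$ collects first derivatives of the $\phi_i-\phi_1$ on $\DR$. Both $A$ and $H$ are bounded, with bounded derivatives. Let $Z(z,t)$ be the flow of $f$ and let $\Phi(t,z)$ solve $\dot\Phi=A(Z(z,t))\Phi$ with $\Phi(0,z)=\Id$. Then $\Phi(t,z)$ is the derivative of $e(t)$ with respect to $e(0)$ at $e(0)=0$. By (\ref{eq:exp}) there is $T$ with $\Phi(T,z)^\top\Phi(T,z)\le\frac12\Id$ for all $z$. Set
\[
P_N(z)=\int_0^T\Phi(t,z)^\top\Phi(t,z)\,dt .
\]
By Gronwall's lemma, $P_N$ is $C^1$, and $P_N$, its inverse $W_N$ and its derivative are bounded. Differentiating
\[
\Phi(\tau,z)^\top P_N(Z(z,\tau))\Phi(\tau,z)=\int_\tau^{T+\tau}\Phi(t,z)^\top\Phi(t,z)\,dt
\]
at $\tau=0$ gives $\der_fP_N+P_NA+A^\top P_N\le-\frac12\Id$. Hence, for some $c>0$,
\[
-\der_fW_N+AW_N+W_NA^\top\le-c\,\Id .
\]
Let $W$ be the upper left $n\times n$ block of $W_N$, and $Y$ the upper left $p\times n$ block of $HW_N$. Then
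\[
-\der_fW+\frac{\partial f}{\partial z}W+W\frac{\partial f}{\partial z}^{\!\top}+gY+Y^\top g^\top\le-c\,\Id .
\]
We have $gY+Y^\top g^\top\ge-\rho gg^\top-Y^\top Y/\rho$. As $Y$ is bounded, we can choose $\rho$ with $Y^\top Y/\rho\le\frac c2\Id$. Multiplying on both sides by $P=W^{-1}$ yields $L_fP-\rho Pgg^\top P\le-\frac c2P^2$. Since $P$ is a metric with bounded derivative, (ii) follows.

(ii)$\Rightarrow$(iii). Let $\bar L$ be the matrix of $L$ acting on $\RR^N$ modulo constant vectors, in the coordinates given by the differences with the first entry. Its eigenvalues are the nonzero eigenvalues of $L$. So there are $S>0$ and $\nu>0$ with $S\bar L+\bar L^\top S\ge\nu S$. Fix $\ell\ge\rho/\nu$.

Let $P_\varepsilon$ be a mollification of $P$ at scale $\varepsilon$. Its derivatives of all orders are bounded and $P_\varepsilon-P=O(\varepsilon)$ uniformly. Let $\chi:\RR^n\to\RR^n$ be smooth, compactly supported and equal to the identity near $0$. The law
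\[
\phi_i(x)=-\ell\,g(x_i)^\top P_\varepsilon(x_i)\,\chi\Big(\sum_jL_{ij}x_j\Big)
\]
is regular and satisfies items 1), 2) and 4). Uniformly in $z$, we have $\dot z=f(z)+O(|e|)$ and
\[
\dot e=\Big[\Id\otimes\frac{\partial f}{\partial z}-\ell\bar L\otimes gg^\top P_\varepsilon\Big]e+O(|e|^2).
\]
Thus $V=e^\top(S\otimes P(z))e$ satisfies
\begin{align*}
\dot V&\le e^\top\big[S\otimes(L_fP-\ell\nu Pgg^\top P)\big]e+C\varepsilon|e|^2+C_\varepsilon|e|^3\\
&\le-2\mu V+C\varepsilon|e|^2+C_\varepsilon|e|^3,
\end{align*}
with $C$ independent of $\varepsilon$. Taking $\varepsilon$ small, and then $r$ small, gives (\ref{eq:exp}).
\end{proof}

\section{Sufficient conditions for global synchronization}\label{sec:global}

\subsection{A sign condition on minimizing geodesics}

Fix a metric $P$. Let $d$ be its Riemannian distance and $E=d^2/2$. By (\ref{eq:bounds}),
\begin{equation}\label{eq:dist}
\sqrt{\underline p}\,|x-z|\le d(z,x)\le\sqrt{\overline p}\,|x-z| .
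\end{equation}
Let $\Gamma(z,x)$ be the set of minimizing geodesics $\gamma:[0,1]\to\RR^n$ from $z$ to $x$. It is nonempty, and its elements are $C^2$ with $\gamma'^\top P(\gamma)\gamma'=d(z,x)^2$. For a geodesic $\gamma$ define
\begin{align*}
\sigma_\gamma(s)&=g(\gamma(s))^\top P(\gamma(s))\gamma'(s)\in\RR^p,\\
c_\gamma&=\frac12\int_0^1\gamma'(s)^\top L_fP(\gamma(s))\gamma'(s)\,ds .
\end{align*}
The following standard facts are proved in Appendix~\ref{ap:geo}.

\begin{lemma}\label{le:geo}
\begin{enumerate}
\item[(a)] For any $C^1$ vector field $h$ and any geodesic $\gamma$,
\[
\frac{d}{ds}\big[\gamma'^\top P(\gamma)h(\gamma)\big]=\frac12\gamma'^\top L_hP(\gamma)\gamma' .
\]
\item[(b)] Let $z(t)$ and $x(t)$ be motions of two agents with continuous inputs $w$ and $u$. For every $\gamma\in\Gamma(z(t),x(t))$,
\begin{equation}\label{eq:var}
D^+E(z,x)\le c_\gamma+\sigma_\gamma(1)^\top u-\sigma_\gamma(0)^\top w .
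\end{equation}
\item[(c)] If $\gamma_l\in\Gamma(z_l,x_l)$ and $(z_l,x_l)\to(z,x)$, a subsequence of $(\gamma_l)$ converges in $C^1$ to an element of $\Gamma(z,x)$.
\end{enumerate}
\end{lemma}

Our global hypothesis is the following.
\begin{itemize}
\item[] \textsf{GS} \textbf{(Geodesic sign condition).} For all $z\ne x$ there is $u\in\RR^p$ such that every $\gamma\in\Gamma(z,x)$ satisfies
\[
\sigma_\gamma(1)^\top u>0\qquad\text{or}\qquad\sigma_\gamma\equiv0 .
\]
\end{itemize}
It makes two demands. A minimizing geodesic orthogonal to $g$ at its end must be orthogonal to $g$ throughout. The remaining minimizing geodesics from $z$ to $x$ must all be shortened by one common control at $x$. The second demand is automatic when $\Gamma(z,x)$ has a single element. No regularity or uniformity of $u$ in $(z,x)$ is assumed.

\begin{theorem}[Global sufficient condition]\label{th:global}
Assume that a metric satisfies \textsf{CMF} and \textsf{GS}, and let $0<\lambda<\mu$. There are $C^\infty$ maps $\kappa_1,\kappa_2,\ldots:\RR^n\times\RR^n\to\RR^p$ such that, for every $N\ge2$ and every rooted graph, the law
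\begin{equation}\label{eq:law}
\phi_1=0,\qquad\phi_i(x)=\kappa_{m(i)}(x_{\pi(i)},x_i)\quad(i\ge2)
\end{equation}
solves the global problem with rate $\lambda$. Moreover, $\delta=\max_{i\ge2}d(x_{\pi(i)},x_i)$ satisfies
\begin{equation}\label{eq:delta}
\delta(t)\le e^{-\lambda t}\delta(0).
\end{equation}
\end{theorem}

\begin{remark}
The maps $\kappa_m$ and the estimate (\ref{eq:delta}) depend neither on $N$ nor on the graph. Agents can therefore be attached to the tree without retuning the others.
\end{remark}

\begin{remark}
Unbounded gains cannot be avoided at this level of generality. The scalar system $\dot z=z\sin z+u$ satisfies the hypotheses with $P=1$. At the equilibrium $z=2\pi l$ we have $f'=2\pi l$, so no law with bounded derivative solves even the local problem.
\end{remark}

\subsection{Proof of Theorem \ref{th:global}}

We first design a law for one edge which tolerates unknown inputs of any prescribed size proportional to the length of the edge.

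\begin{lemma}\label{le:edge}
Under the assumptions of Theorem~\ref{th:global}, let $b:\RR^n\times\RR^n\to[0,\infty)$ be locally bounded. There is a $C^\infty$ map $\kappa$ with $\kappa(z,z)=0$ such that, for all $z,x$ and all $\gamma\in\Gamma(z,x)$, with $d=d(z,x)$,
\begin{multline}\label{eq:edge}
c_\gamma+\sigma_\gamma(1)^\top\kappa(z,x)\\
+b(z,x)\,d\,\big(|\sigma_\gamma(0)|+|\sigma_\gamma(1)|\big)+\lambda d^2\le0 .
\end{multline}
Suppose in addition that $\partial U/\partial z=g^\top P$ for some $U:\RR^n\to\RR^p$, and that \textsf{GS} holds with $u=U(x)-U(z)$. Then (\ref{eq:edge}) can also be met by $\kappa=-\ell(z,x)\,(U(x)-U(z))$, with $\ell$ smooth and positive.
\end{lemma}

\begin{proof}
We solve (\ref{eq:edge}) near each point $(z_0,x_0)$. In doing so we may replace $b$ by a constant $\bar b$ that bounds it near this point.

Suppose that $z_0\ne x_0$, and let $u$ be given by \textsf{GS}. By Lemma~\ref{le:geo}(c), the set $\Gamma(z_0,x_0)$ is compact in $C^1$. On it, consider the continuous functions
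\begin{align*}
A(\gamma)&=c_\gamma+\bar b\,d\,\big(|\sigma_\gamma(0)|+|\sigma_\gamma(1)|\big)+\lambda d^2,\\
B(\gamma)&=\sigma_\gamma(1)^\top u\ge0 .
\end{align*}
If $B(\gamma)=0$, then $\sigma_\gamma\equiv0$, and \textsf{CMF} gives $A(\gamma)\le(\lambda-\mu)d^2<0$. By Lemma~\ref{le:finsler}, $A-\ell B<0$ for some $\ell>0$. By Lemma~\ref{le:geo}(c), this strict inequality persists for all $\gamma\in\Gamma(z,x)$ with $(z,x)$ close to $(z_0,x_0)$. So the constant $\kappa=-\ell u$ satisfies (\ref{eq:edge}) on a neighborhood of $(z_0,x_0)$, which we take disjoint from the diagonal.

Suppose that $z_0=x_0$. Let $P_0=P(z_0)$, $K=g(z_0)^\top P_0$ and $\kappa=-\ell K(x-z)$. For $z=x$, the left side of (\ref{eq:edge}) is zero. Now let $(z,x)\to(z_0,z_0)$ with $z\ne x$, and put $v=(x-z)/|x-z|$. By (\ref{eq:bounds}) and (\ref{eq:dist}), $\gamma'=O(|x-z|)$. The geodesic equation gives $\gamma''=O(|x-z|^2)$, so $\gamma'(s)=x-z+O(|x-z|^2)$ uniformly in $s$. The left side of (\ref{eq:edge}), divided by $|x-z|^2$, is therefore
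\begin{multline*}
\tfrac12v^\top L_fP(z_0)v+\lambda v^\top P_0v\\
+2\bar b\sqrt{v^\top P_0v}\,|Kv|-\ell|Kv|^2+o(1).
\end{multline*}
By \textsf{CMF}, the sum of the first three terms is negative when $Kv=0$. Lemma~\ref{le:finsler} on the unit sphere gives $\ell$ for which (\ref{eq:edge}) holds near $(z_0,z_0)$.

Inequality (\ref{eq:edge}) is affine in $\kappa$. Hence the local solutions can be glued by a smooth partition of unity. Only those of the second kind contribute on the diagonal, so $\kappa(z,z)=0$.

For the last statement, take $\kappa=-\ell\,(U(x)-U(z))$ with $\ell$ constant as the local solution in both cases. The first argument applies because $U$ is continuous, and the second because $U(x)-U(z)=K(x-z)+o(|x-z|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
Set $\kappa_0=0$. Given $\kappa_{m-1}$, define
\begin{equation}\label{eq:bm}
b_m(z,x)=\sup\left\{\frac{|\kappa_{m-1}(y,z)|}{d(y,z)}:\ 0<d(y,z)\le d(z,x)\right\},
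\end{equation}
with $b_m(z,z)=0$. This function is locally bounded, by (\ref{eq:dist}) and because $\kappa_{m-1}$ is $C^1$ and vanishes on the diagonal. Let $\kappa_m$ be given by Lemma~\ref{le:edge} with $b=b_m$. The law (\ref{eq:law}) then satisfies items 1) and 2) of Definition~\ref{def:sync}.

Along a closed-loop solution, let $E_i=E(x_{\pi(i)},x_i)$ and $V=\max_{i\ge2}E_i=\delta^2/2$. Fix a time and an index $i$ with $E_i=V$ at that time. Write $m=m(i)$ and $z=x_{\pi(i)}$, and let $w$ be the input of agent $\pi(i)$. We claim that
\[
|w|\le b_m(z,x_i)\,d(z,x_i).
\]
If $m=1$, then $w=0$. Otherwise $w=\kappa_{m-1}(y,z)$, where $y$ is the state of the parent of $\pi(i)$. Since $i$ realizes the maximum, $d(y,z)\le d(z,x_i)$, and the claim follows from (\ref{eq:bm}).

Now (\ref{eq:var}) and (\ref{eq:edge}) give $D^+E_i\le-\lambda d(z,x_i)^2=-2\lambda V$. The derivative $D^+V$ is at most the largest $D^+E_i$ over the maximizing indices. Hence $D^+V\le-2\lambda V$, which proves (\ref{eq:delta}).

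Summing along the tree gives $|x_i-x_1|\le N\delta/\sqrt{\underline p}$. Also $\delta\le\sqrt{2\overline p}\,|x|_\DR$. So (\ref{eq:exp}) holds for all initial conditions, with $k=N^{3/2}\sqrt{2\overline p/\underline p}$. Finally, $x_1$ follows the flow of $f$ and the other agents stay at a bounded distance from it. This gives item 4).
\end{proof}

\begin{remark}
The edges outside the tree need not be discarded. Let $\psi$ be any $C^1$ law satisfying items 1) and 2) with $\psi_1=0$. When $i$ realizes the maximum, all agents lie within distance $2Nd(z,x_i)$ of $z$. Hence $|\psi_j|\le b'(z,x_i)\,d(z,x_i)$ for all $j$, with $b'$ locally bounded. Using $b_m+b'$ in Lemma~\ref{le:edge}, the same proof shows that $\psi+\phi$ solves the global problem. The $\kappa_m$ then depend on $\psi$ and $N$.
\end{remark}

\subsection{Totally geodesic level sets and nonintegrable metrics}

The next corollary answers the question of \cite{AJT}. We call the level sets of $U$ \emph{totally geodesic} if every geodesic with $\frac{\partial U}{\partial z}(\gamma)\gamma'=0$ at one point stays in a level set. When $U$ has no critical point, this is the usual notion.

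\begin{corollary}\label{cor:tg}
Let $P$ be a metric, and let $U:\RR^n\to\RR$ and $\alpha:\RR^n\to\RR^p$ be $C^1$ functions with $\frac{\partial U}{\partial z}^{\!\top}=Pg\alpha$. Assume that (\ref{eq:cmf}) holds whenever $\frac{\partial U}{\partial z}(z)v=0$, and that the level sets of $U$ are totally geodesic. Then there are smooth positive functions $\ell_1,\ell_2,\dots$ such that, for every $N$ and every rooted graph, $\phi_1=0$ and
\[
\phi_i(x)=-\ell_{m(i)}(x_{\pi(i)},x_i)\,\alpha(x_i)\big(U(x_i)-U(x_{\pi(i)})\big)
\]
solve the global problem.
\end{corollary}

\begin{proof}
Consider the single-input system $(f,g\alpha)$. It satisfies \textsf{CMF}, and for it $\sigma_\gamma=(U\circ\gamma)'$. By total geodesy, this function is identically zero or never zero. In the second case it has the sign of its integral $U(x)-U(z)$. So \textsf{GS} holds with $u=U(x)-U(z)$. It remains to run the proof of Theorem~\ref{th:global} with the last statement of Lemma~\ref{le:edge}.
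\end{proof}

The next corollary involves no function $U$.

\begin{corollary}\label{cor:ni}
Let $P$ be a metric satisfying \textsf{CMF} for which any two points are joined by a unique minimizing geodesic. Assume one of the following.
\begin{enumerate}
\item[(a)] $L_{g_k}P=0$ for all $k$.
\item[(b)] $g$ has constant rank, and $v^\top L_{g_k}P(z)v=0$ for all $k$ whenever $g(z)^\top P(z)v=0$.
\end{enumerate}
Then the conclusion of Theorem~\ref{th:global} holds.
\end{corollary}

\begin{proof}
By Lemma~\ref{le:geo}(a), the $k$-th entry of $\sigma_\gamma'$ is $\frac12\gamma'^\top L_{g_k}P\gamma'$. In case (a), $\sigma_\gamma$ is constant. In case (b), write $\gamma'=v+\eta$, where $\eta$ is the $P$-orthogonal projection of $\gamma'$ on the range of $g$. As the rank is constant, $|\eta|\le C|\sigma_\gamma|$ along $\gamma$. Since $v^\top L_{g_k}Pv=0$, we get $|\sigma_\gamma'|\le C'|\sigma_\gamma|$. In both cases $\sigma_\gamma(1)=0$ implies $\sigma_\gamma\equiv0$. So \textsf{GS} holds with $u=\sigma_\gamma(1)$.
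\end{proof}

Uniqueness holds, for instance, for smooth metrics of nonpositive curvature. Property \textsf{CMF} together with the identity in (b) is the control contraction metric condition of \cite{MS}. That condition needs a supplement when $g$ drops rank, as noted in \cite{MC}.

\subsection{Constant gains on directed graphs}

Under the hypotheses of \cite{CAA}, \textsf{GS} holds and Theorem~\ref{th:global} applies. In that setting more is true. The following theorem shows that the constant-gain law of \cite{CAA} works on weighted directed graphs, as conjectured there, and it allows several inputs.

\begin{theorem}[Constant gain]\label{th:const}
Assume that a metric satisfies \textsf{RI}, that $L_{g_k}P=0$ for all $k$, and that $\partial U/\partial z=g^\top P$ for some $U:\RR^n\to\RR^p$. Assume that $f$ is globally Lipschitz and $g$ is bounded. For every rooted graph there is $\underline\ell$ such that, for all $\ell\ge\underline\ell$, the law
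\begin{equation}\label{eq:lap}
\phi_i(x)=-\ell\sum_jL_{ij}U(x_j)
\end{equation}
solves the global problem with rate $\mu$.
\end{theorem}

The weights in the proof come from coalescing random walks, a device familiar from the voter model \cite{Liggett}.

\begin{proof}
Items 1) and 2) are clear. The closed loop has linear growth, which gives item 4). The bounds on $f$ and $g$ are used only here.

Let $U_i=U(x_i)$ and $q_{ij}=|U_i-U_j|^2$. For $\gamma\in\Gamma(x_j,x_i)$, the function $\sigma_\gamma=(U\circ\gamma)'$ is constant by Lemma~\ref{le:geo}(a), so it equals $U_i-U_j$. By (\ref{eq:ri}) and (\ref{eq:var}), $E_{ij}=E(x_j,x_i)$ satisfies
\[
D^+E_{ij}\le-2\mu E_{ij}+\tfrac\rho2q_{ij}+(U_i-U_j)^\top(u_i-u_j).
\]
We have $u_i=\ell\sum_ka_{ik}(U_k-U_i)$ and
\[
2(U_i-U_j)^\top(U_k-U_i)=q_{kj}-q_{ij}-q_{ik}\le q_{kj}-q_{ij}.
\]
Using this and the same inequality with $i$ and $j$ exchanged,
\[
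D^+E_{ij}\le-2\mu E_{ij}+\tfrac\rho2q_{ij}+\tfrac\ell2(\mathcal Aq)_{ij},
\]
where
\[
(\mathcal Aq)_{ij}=\sum_ka_{ik}(q_{kj}-q_{ij})+\sum_ka_{jk}(q_{ik}-q_{ij}).
\]
We regard $\mathcal A$ as a matrix indexed by the ordered pairs $i\ne j$, with the convention $q_{ii}=0$. It generates two independent random walks with jump rates $a_{ik}$, killed when they meet. From any pair they meet with positive probability, because both can reach node $1$. Hence $\mathcal A$ is Hurwitz, and $-\mathcal A^{-1}=\int_0^\infty e^{\mathcal At}dt$ has nonnegative entries and a positive diagonal. Its column sums $w_{ij}$ are positive and satisfy $\sum w_{ij}(\mathcal Aq)_{ij}=-\sum q_{ij}$. For $V=\sum_{i\ne j}w_{ij}E_{ij}$ we obtain
\[
D^+V\le-2\mu V+\tfrac12\sum_{i\ne j}(\rho w_{ij}-\ell)q_{ij}\le-2\mu V
\]
as soon as $\ell\ge\underline\ell=\rho\max w_{ij}$. By (\ref{eq:dist}), $V$ lies between two positive multiples of $|x|_\DR^2$, and (\ref{eq:exp}) follows.
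\end{proof}

\subsection{Illustrative examples}

Consider the Lorenz system, with positive parameters $s,r,\beta$:
\[
f(z)=\begin{bmatrix}s(z_2-z_1)\\ z_1(r-z_3)-z_2\\ z_1z_2-\beta z_3\end{bmatrix},\qquad g=\begin{bmatrix}1\\0\\0\end{bmatrix}.
\]
Corollary~\ref{cor:tg} applies with $P=\Id$, $U=z_1$, $\alpha=1$ and $\mu=\min\{1,\beta\}$. Here $f$ is not globally Lipschitz and \textsf{RI} fails for $P=\Id$. With $e=x-z$ and $c(z)=\mu+|(s+r-z_3,\,z_2)|$, a direct computation gives
\[
e^\top(f(x)-f(z))\le-\mu|e|^2+c(z)|e||e_1| .
\]
So $\kappa_m=-\ell_me_1$ satisfies (\ref{eq:edge}) whenever $\ell_m\ge(c+2b_m)^2/(4(\mu-\lambda))$. By induction, the gains can be taken polynomial.

For a nonintegrable example, take $P=\Id$, $g=(-z_2,z_1,1)^\top$ and $f=-z+h(z)g(z)$, where $h$ is any $C^1$ scalar function. Then $L_gP=0$ and \textsf{CMF} holds with $\mu=1$, so Corollary~\ref{cor:ni} applies. The planes orthogonal to $g$ form a contact structure, so no nonzero multiple of $g$ is a gradient for this metric.

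\section{Obstructions to global synchronization}\label{sec:obs}

\subsection{The local hypotheses are not enough}

\begin{proposition}\label{pr:cmf}
The system
\[
\dot z_1=z_1+\sin z_2,\qquad\dot z_2=1+u
\]
satisfies all the hypotheses of \cite[Thm.~2]{AJT}, including integrability. The global problem has no solution for it, whatever $N\ge2$ and the graph.
\end{proposition}

\begin{proof}
Let $\alpha(z_2)=8+4\cos z_2$, $h(z_2)=\exp(16\sin z_2+2\sin2z_2)$ and
\[
U=z_1+\int_0^{z_2}\frac{d\tau}{\alpha(\tau)},\qquad
P=\begin{bmatrix}h&0\\0&0\end{bmatrix}+\frac{\partial U}{\partial z}^{\!\top}\frac{\partial U}{\partial z}.
\]
Then $\frac{\partial U}{\partial z}^{\!\top}=Pg\alpha$. If $\frac{\partial U}{\partial z}v=0$, then $v_2=-\alpha v_1$ and
\[
v^\top L_fPv=\big[h'+2h(1-\alpha\cos z_2)\big]v_1^2=-2hv_1^2 .
\]
The functions $P$, $\alpha$, $\frac{\partial U}{\partial z}$ and $\frac{\partial f}{\partial z}$ depend on $z_2$ only, and are smooth and periodic. Hence they are bounded together with their derivatives, and $P$ is a metric. Lemma~\ref{le:finsler} gives $\rho,q>0$ with $L_fP-\rho\frac{\partial U}{\partial z}^{\!\top}\frac{\partial U}{\partial z}\le-q\,\Id$. These are the hypotheses of \cite[Thm.~2]{AJT}.

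The difference $\eta$ between the first coordinates of two agents satisfies $\dot\eta\ge\eta-2$ for all inputs. If $\eta(0)=3$, then $\eta(t)\ge3$ for all $t\ge0$.
\end{proof}

\subsection{Solvability can depend on the number of agents}

The next result rules out a global version of Theorem~\ref{th:local}. It also shows that Corollary~\ref{cor:tg} cannot be deduced from a general principle passing from two agents to $N$.

\begin{theorem}\label{th:N}
For every $N\ge2$ there is a smooth system on $\RR^{2N+1}$, with $f$ bounded and satisfying \textsf{CMF} for $P=\Id$, such that the global problem is solvable on the complete graph with $N$ nodes and on no graph with more than $N$ nodes.
\end{theorem}

The system has $N+1$ invariant manifolds. Any $N$ of them approach each other at infinity, but all $N+1$ do not.

\begin{proof}
\emph{The system.} The state is $(y,\theta)\in\RR^N\times\RR^{N+1}$. Let $\omega_1,\dots,\omega_N$ be the standard basis of $\RR^N$ and $\omega_0=-\sum_{j\ge1}\omega_j$. Let $\varepsilon_0,\dots,\varepsilon_N$ be the standard basis of $\RR^{N+1}$. For $j=0,\dots,N$ set
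\[
h_j(y)=\exp(\omega_j^\top y)\,\varepsilon_j,\qquad M_j=\{\theta=h_j(y)\}.
\]
The $M_j$ are closed and disjoint. Choose smooth functions $\beta_j$ with values in $[0,1]$ and disjoint supports, such that $\beta_j=1$ near $M_j$ and $\beta_j=0$ where $|\theta-h_j(y)|\ge1$. With $\varpi=\prod_j|\theta-h_j(y)|^2$, consider
\[
\dot y=u^y,\qquad
\dot\theta=\sum_j\beta_j\Big[\frac{\partial h_j}{\partial y}u^y-\theta+h_j(y)\Big]+\varpi\,u^\theta .
\]
Then $|f|\le1$, and $g$ is invertible outside $\bigcup_jM_j$. Near $M_j$, the variable $\eta=\theta-h_j(y)$ obeys $\dot\eta=-\eta+\varpi u^\theta$ with $\varpi=O(|\eta|^2)$. So $M_j$ is invariant for every continuous input. On $M_j$, the attainable velocities are exactly the tangent ones, that is, those with $\dot\theta=(\omega_j^\top\dot y)\theta$.

If $g^\top v=0$ with $v\ne0$, the point lies on some $M_j$ and $v=(-J^\top\xi,\xi)$ for some $\xi$, where $J=\partial h_j/\partial y$. Then $v^\top\frac{\partial f}{\partial z}v=-\xi^\top(\xi+JJ^\top\xi)=-|v|^2$. So \textsf{CMF} holds with $P=\Id$ and $\mu=1$.

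\emph{More than $N$ agents.} For each $j$, start one agent on $M_j$, and call its state $(y^j,\theta^j)$. The vectors $\theta^j$ remain pairwise orthogonal. Synchronization would therefore force $\theta^j\to0$ and $y^j-y^0\to0$ for all $j$. But $\sum_j\omega_j=0$ gives
\[
\prod_j|\theta^j|=\exp\Big(\sum_j\omega_j^\top(y^j-y^0)\Big)\to1,
\]
a contradiction.

\emph{$N$ agents.} Write $x_i=(y_i,\theta_i)$ and $\Theta^2=\sum_i|\theta_i|^2$. We look for a smooth law, zero on $\DR$, such that for some constant $C$
\begin{align}
\sum_i(x_i-\bar x)^\top\dot x_i&\le-\tfrac12|x|_\DR^2,\label{eq:I1}\\
\max\Big\{\sum_i\theta_i^\top\dot\theta_i,\ \max_i|\dot y_i|\Big\}&\le C(1+|x|_\DR)(1+\Theta^2).\label{eq:I2}
\end{align}
Inequality (\ref{eq:I1}) gives (\ref{eq:exp}). Then (\ref{eq:I2}) bounds first $\Theta$, and then the $y_i$, on bounded time intervals, which gives item 4). Both inequalities are convex in the control. As in Lemma~\ref{le:edge}, it suffices to solve them near each point.

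Let $x\notin\DR$. Some $M_l$ contains no agent. Let $\zeta\in\RR^N$ be the vector with $\omega_j^\top\zeta=-1$ for all $j\ne l$, and let $T=1+N\Theta^2$. Consider the velocities
\[
\dot y_i=T\zeta-(y_i-\bar y),\qquad\dot\theta_i=-T\theta_i-\xi_i,
\]
where $\xi_i=(\omega_j^\top(y_i-\bar y))\theta_i$ if $x_i\in M_j$, and $\xi_i=0$ if $x_i$ lies on no $M_j$. They are attainable. Put $Y^2=\sum_i|y_i-\bar y|^2$ and $Z^2=\sum_i|\theta_i-\bar\theta|^2$. Then $\sum_i|\xi_i|^2\le N\Theta^2Y^2$, so the left side of (\ref{eq:I1}) is at most
\[
-Y^2-TZ^2+\sqrt N\,\Theta YZ\le-\tfrac34Y^2-Z^2<-\tfrac12|x|_\DR^2 .
\]
Moreover, $\sum_i\theta_i^\top\dot\theta_i\le\sqrt N\,\Theta^2Y$ and $|\dot y_i|\le T|\zeta|+Y$. So (\ref{eq:I2}) is strict for a constant $C$ depending only on $N$. The corresponding constant control works on a neighborhood of $x$ disjoint from $\DR$.

Near a point $(z,\dots,z)\in\DR$, take $u_i=-\ell g(z)^\top e_i$ with $e_i=x_i-\bar x$. The left side of (\ref{eq:I1}) equals
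\[
\sum_i\Big[e_i^\top\frac{\partial f}{\partial z}(z)e_i-\ell|g(z)^\top e_i|^2\Big]+o(|x|_\DR^2).
\]
By \textsf{CMF} and Lemma~\ref{le:finsler}, the sum is at most $-\frac34|x|_\DR^2$ for $\ell$ large. At the point itself $u=0$ and $|f|\le1$, so (\ref{eq:I2}) is strict if $C\ge\sqrt N$. Both inequalities thus hold nearby. A partition of unity completes the proof.
\end{proof}

\subsection{The common control in \textsf{GS} cannot be dropped}

It is natural to ask whether the first demand of \textsf{GS} suffices, or whether uniqueness of geodesics can be removed from Corollary~\ref{cor:ni}. For rooted graphs the answer is negative, for a topological reason. We need the following lemma, proved in Appendix~\ref{ap:top}.

\begin{lemma}\label{le:top}
There is a smooth $U:\RR^7\to\RR$ such that $|\nabla U|$ is bounded above and away from zero, and $U^{-1}(0)$ is not homeomorphic to $\RR^6$.
\end{lemma}

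\begin{proposition}\label{pr:top}
There are a smooth system on $\RR^7$, with $g$ of constant rank, and a smooth metric satisfying \textsf{CMF}, with the following properties. For every geodesic, $\sigma_\gamma$ is identically zero or never zero. The global problem has no solution for two agents with $a_{21}>0$ and $a_{12}=0$.
\end{proposition}

\begin{proof}
With $U$ as in Lemma~\ref{le:top} and $\nu=\nabla U/|\nabla U|^2$, let
\[
f=-U\nu,\qquad g=\Id-\nu\nabla U^\top,\qquad P=g+\nabla U\nabla U^\top .
\]
Here $g$ is the orthogonal projector onto $\nabla U^\perp$, $P$ is a metric, and $f$ has linear growth. The kernel of $g^\top P=g$ is spanned by $\nu$. Since $P\nu=\nabla U$ and $\nu^\top P\nu=1$, the field $\nu$ is a Riemannian gradient of unit length. Its integral curves are therefore geodesics. By uniqueness for the geodesic equation, a geodesic tangent to $\nu$ at one point is tangent to $\nu$ everywhere. This is the claim on $\sigma_\gamma$. Along an integral curve of $\nu$, the function $\gamma'^\top Pf=-U(\gamma)$ has derivative $-1$. Lemma~\ref{le:geo}(a) gives $\nu^\top L_fP\nu=-2$, which is \textsf{CMF}.

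For every input, $\dot U=-U$. So $F=U^{-1}(0)$ is invariant, and $f=0$ on $F$. Suppose that $\phi$ solves the global problem. Items 1) and 2) force $\phi_1=0$. Place agent $1$ at a point $z\in F$, where it stays. Then $g(\cdot)\phi_2(z,\cdot)$ is a $C^1$ vector field on $F$ for which $z$ is globally asymptotically stable. The basin of an asymptotically stable equilibrium on a manifold is homeomorphic to a Euclidean space \cite{Wilson}. This contradicts Lemma~\ref{le:top}.
\end{proof}

\section{Conclusion}

Local exponential synchronization by regular laws is equivalent to a Riccati inequality for one agent. Global synchronization of any number of agents on any rooted graph follows from \textsf{CMF} and \textsf{GS}, which covers totally geodesic level sets. Under the Killing and integrability conditions, a constant gain is enough.

The global condition is only sufficient. By Theorem~\ref{th:N}, no condition independent of $N$ characterizes global solvability on each connected graph. Two points remain open. The gains of Theorem~\ref{th:global} are in general not explicit. Also, Proposition~\ref{pr:top} uses a directed edge, and we do not know whether the first demand of \textsf{GS}, together with \textsf{CMF}, suffices on undirected graphs.

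\appendices

\section{Proof of Lemma \ref{le:geo}}\label{ap:geo}

By (\ref{eq:bounds}), the energy $\frac12\int_0^1\gamma'^\top P(\gamma)\gamma'ds$ attains its minimum $E(z,x)$ among the paths from $z$ to $x$. Since $P$ is $C^1$, a minimizer is $C^2$, has constant speed and solves the geodesic equation
\[
\frac d{ds}\big(P(\gamma)\gamma'\big)_k=\frac12\gamma'^\top\frac{\partial P}{\partial z_k}(\gamma)\gamma' .
\]
In particular $|\gamma''|\le C|\gamma'|^2$ on compact sets. Multiplying the equation by $h_k(\gamma)$, summing over $k$ and adding $\gamma'^\top P\frac{\partial h}{\partial z}\gamma'$ gives (a).

For (b), $E(z(t+\tau),x(t+\tau))$ is at most the energy of the path
\[
\gamma(s)+(1-s)\big(z(t+\tau)-z(t)\big)+s\big(x(t+\tau)-x(t)\big),
\]
with equality at $\tau=0$. After an integration by parts, the derivative of this energy at $\tau=0$ is
\[
\gamma'(1)^\top P(x)\dot x-\gamma'(0)^\top P(z)\dot z .
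\]
By (a) with $h=f$, this is the right side of (\ref{eq:var}).

For (c), the functions $\gamma_l$, $\gamma_l'$ and $\gamma_l''$ are uniformly bounded. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C^1$. Its limit has energy $\lim E(z_l,x_l)=E(z,x)$, so it is minimizing. \hfill$\Box$

\section{Proof of Lemma \ref{le:top}}\label{ap:top}

We use two known results. First, there is a compact contractible smooth $6$-manifold $C$ whose boundary is connected but not simply connected \cite{Kervaire}. Second, a compact contractible smooth $7$-manifold with simply connected boundary is diffeomorphic to the closed unit ball (Smale's theorem, see \cite[\S9]{Milnor}).

Let $F$ be $C$ with the collar $\partial C\times[1,\infty)$ attached. Its fundamental group at infinity is $\pi_1(\partial C)$, so $F$ is not homeomorphic to $\RR^6$. Choose a smooth proper function $\varrho:F\to[0,\infty)$ with $C=\{\varrho\le1\}$ and with no critical point on $\{\varrho\ge\frac12\}$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,\infty)$. Let $Y$ be a smooth vector field on $F$ with $Y\varrho=\chi(\varrho)\varrho$. On $F\times\RR$, with last coordinate $t$, set
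\[
X=Y+t\,\partial_t,\qquad h=\varrho+t^2,\qquad B=\{h\le1\}.
\]
The function $h$ is proper, and $h/2\le Xh\le2h$ on $\{h\ge1\}$. So $B$ is a compact smooth manifold with boundary, and the flow of $X$ identifies $\{h\ge1\}$ with $\partial B\times[0,\infty)$.

The manifold $B$ deformation retracts onto $C$. Its boundary consists of two copies of $C$ glued along $\partial C$, so it is simply connected by van Kampen's theorem. Hence $B$ is diffeomorphic to the unit ball. By uniqueness of collars, the diffeomorphism can be chosen to carry $X$ to the radial field $\sum_kz_k\partial_{z_k}$ near the boundary. Following the two flows extends it to a diffeomorphism $F\times\RR\to\RR^7$.

Let $U$ be the function $t$ in these coordinates. It has no critical point, and $U^{-1}(0)$ is diffeomorphic to $F$. Since $Xt=t$, the function $U$ is homogeneous of degree one on $\{|z|\ge1\}$. So $\nabla U$ takes all its values on the closed unit ball, and the bounds follow. \hfill$\Box$

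\begin{thebibliography}{99}

\bibitem{AJP} V.~Andrieu, B.~Jayawardhana, and L.~Praly. Transverse exponential stability and applications. \emph{IEEE Trans. Automat. Control}, 61(11), 2016. arXiv:1601.00508.

\bibitem{AJT} V.~Andrieu, B.~Jayawardhana, and S.~Tarbouriech. Some results on exponential synchronization of nonlinear systems (long version). arXiv:1605.09679, 2016.

\bibitem{Artstein} Z.~Artstein. Stabilization with relaxed controls. \emph{Nonlinear Anal.}, 7(11), 1983.

\bibitem{CAA} A.~Cellier-Devaux, D.~Astolfi, and V.~Andrieu. Edges' Riemannian energy analysis for synchronization of multi-agent nonlinear systems over undirected weighted graphs. arXiv:2410.23700, 2024.

\bibitem{FK} R.~A. Freeman and P.~V. Kokotovi\'c. \emph{Robust Nonlinear Control Design}. Birkh\"auser, 1996.

\bibitem{GZ} M.~Giaccagli, S.~Zoboli, D.~Astolfi, V.~Andrieu, and G.~Casadei. Synchronization in networks of nonlinear systems: Contraction analysis via Riemannian metrics and deep-learning for feedback estimation. \emph{IEEE Trans. Automat. Control}, 2024.

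\bibitem{IMC} A.~Isidori, L.~Marconi, and G.~Casadei. Robust output synchronization of a network of heterogeneous nonlinear agents via nonlinear regulation theory. \emph{IEEE Trans. Automat. Control}, 59(10), 2014.

\bibitem{JMW} Z.-P. Jiang, I.~Mareels, and Y.~Wang. A Lyapunov formulation of the nonlinear small-gain theorem for interconnected ISS systems. \emph{Automatica}, 32(8), 1996.

\bibitem{Kervaire} M.~Kervaire. Smooth homology spheres and their fundamental groups. \emph{Trans. Amer. Math. Soc.}, 144, 1969.

\bibitem{LDCH} Z.~Li, Z.~Duan, G.~Chen, and L.~Huang. Consensus of multiagent systems and synchronization of complex networks: A unified viewpoint. \emph{IEEE Trans. Circuits Syst. I}, 57(1), 2010.

\bibitem{Liggett} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MC} I.~R. Manchester and T.~L. Chaffey. An amendment to ``Control contraction metrics: Convex and intrinsic criteria for nonlinear feedback design''. arXiv:1711.08128, 2017.

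\bibitem{MS} I.~R. Manchester and J.-J.~E. Slotine. Control contraction metrics: Convex and intrinsic criteria for nonlinear feedback design. \emph{IEEE Trans. Automat. Control}, 62(6), 2017.

\bibitem{Milnor} J.~Milnor. \emph{Lectures on the $h$-Cobordism Theorem}. Princeton University Press, 1965.

\bibitem{RB} W.~Ren and R.~W. Beard. Consensus seeking in multiagent systems under dynamically changing interaction topologies. \emph{IEEE Trans. Automat. Control}, 50(5), 2005.

\bibitem{SP} R.~G. Sanfelice and L.~Praly. Convergence of nonlinear observers on $\RR^n$ with a Riemannian metric (Part I). \emph{IEEE Trans. Automat. Control}, 57(7), 2012.

\bibitem{SS} L.~Scardovi and R.~Sepulchre. Synchronization in networks of identical linear systems. \emph{Automatica}, 45(11), 2009.

\bibitem{Wilson} F.~W. Wilson. The structure of the level surfaces of a Lyapunov function. \emph{J. Differential Equations}, 3, 1967.

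\end{thebibliography}

\end{document}
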